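\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\title{Optimal parameter range\\ for the skew localizer and the spectral localizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\diag}{{\rm diag}}
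\newcommand{\Pf}{{\rm Pf}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\maketitle

\begin{abstract}
The skew localizer of Doll and Schulz-Baldes expresses the $16$ real index pairings with values in $\ZM_2$ through the Pfaffian of a finite matrix, which depends on a tuning parameter $\kappa$ and a radius $\rho$. For a Hamiltonian $H$ with gap $g$ whose commutator with the Dirac operator is bounded by $C$, their theorem requires $\kappa\leq g^3/(12\|H\|C)$ and $\rho>2g/\kappa$. Here it is proved for all $\kappa<2g^2/C$ and $\rho\geq\sqrt{C/(2\kappa)}+7\,C/g$, and so is the half-signature formula for integer-valued pairings. The norm of $H$ does not enter. In every symmetry class the bound on $\kappa$ is optimal, and the bound on $\rho$ is insufficient if $7$ is replaced by $\frac14$. For localizers built directly from a projection or a unitary, the critical radius is computed exactly for all $\kappa\leq\sqrt2\,g^2/C$. Its minimum over $\kappa$ is $C/g$.
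\end{abstract}

\section{Introduction}
\label{sec-intro}

The spectral localizer of Loring and Schulz-Baldes \cite{LS1,LS2} turns an index pairing into the half-signature of a finite matrix. The skew localizer of Doll and Schulz-Baldes \cite{DS} does the same for the $16$ real index pairings with values in $\ZM_2$, with the sign of a Pfaffian in place of the signature. Both matrices depend on a tuning parameter $\kappa$ and a radius $\rho$. If the Hamiltonian $H$ has a gap $g$ and $C$ bounds its commutator with the Dirac operator, the criterion of \cite{LS2,DS} and of the monograph \cite{DSW} reads
\begin{equation}
\label{eq-old}
\kappa\;\leq\;\frac{g^3}{12\,\|H\|\,C}\;,
\qquad
\rho\;>\;\frac{2g}{\kappa}\;.
\end{equation}
It forces $\rho>24\,\|H\|\,C/g^2$, which is very large when the gap is small.

\vspace{.2cm}

The closest improvement is due to Cerjan and Schulz-Baldes \cite{CS}. They replace $g$ by a local gap and the norms by norms relative to the Dirac operator, and they lower the constant. In terms of the global quantities, their criterion still requires $\rho>2g/\kappa$ and $\kappa\leq g^3/((4.56\,\|H\|+g)C)$. Van den Dungen \cite{vdD} expresses the index through the infinite volume localizer for all $\kappa<g^2/C$, and uses \eqref{eq-old} for the truncation. In the elementary proof of Berkolaiko, Shapiro and White \cite{BSW}, the tuning parameter is independent of $\|H\|$, but the radius grows with it. Extensions to bivariant $K$-theory are given in \cite{Kaa,LM}, and unbounded Hamiltonians are the subject of \cite{SB}.

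\vspace{.2cm}

This article asks for which $(\kappa,\rho)$ the localizer formulas are actually true, given only $g$ and $C$. The answer is exact for $\kappa$, and exact for $\rho$ up to a bounded multiple of the length $C/g$. The earlier proofs bound the square of the localizer from below. Here the eigenvalue equation is instead tested against suitable vectors, which is what makes sharp constants accessible. The rest of this introduction states the results for one of the $16$ cases and applies them to the Kitaev chain.

\subsection{The range of validity}

Let $H=H^*=-\overline{H}$ be invertible and let $D_0$ be real, self-adjoint and invertible with compact resolvent. Suppose that $H^2\geq g^2$ and $\|[D_0,H]\|\leq C$. With $P=\chi(H\leq0)$ and $E=\chi(D_0\geq0)$, the operator $T=E(\one-2P)E+\one-E$ is Fredholm and has the $\ZM_2$-index $\Ind_2(T)=(-1)^{\dim\Ker(T)}$. In this case the main theorem of \cite{DS} states that \eqref{eq-old} implies
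\begin{equation}
\label{eq-det}
\Ind_2(T)\;=\;\sgn\big(\det(\kappa D_{0,\rho}+\imath H_\rho)\big)\,\sgn\big(\det(D_{0,\rho})\big)\;,
\end{equation}
where the index $\rho$ denotes the compression to the range of $\chi(|D_0|\leq\rho)$. The main result below (Theorem~\ref{theo-main}) is that \eqref{eq-det} holds whenever
\begin{equation}
\label{eq-new}
\kappa\;<\;\frac{2g^2}{C}\;,
\qquad
\rho\;\geq\;\sqrt{\frac{C}{2\kappa}}\;+\;7\,\frac{C}{g}\;,
\end{equation}
and also for $\kappa=g^2/C$ and $\rho\geq3.4\,C/g$. The same is true for all $16$ Pfaffian formulas and for the even and odd half-signature formulas. The region \eqref{eq-new} contains \eqref{eq-old}. It does not involve $\|H\|$, and $H$ may be unbounded. For small $\kappa$, the required radius grows like $\kappa^{-1/2}$ instead of $\kappa^{-1}$. The local criterion of \cite{CS} remains complementary for inhomogeneous systems, in which its constants can be much better than the global ones.

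\subsection{Optimality}

Fix $g$, $C$ and a symmetry class. Let $\rho_*(\kappa)$ be the supremum of all $\rho$ for which some pairing with these bounds has a singular finite volume localizer. Theorems~\ref{theo-main} and \ref{theo-opt} show that $\rho_*(\kappa)=\infty$ for $\kappa\geq2g^2/C$, and that
\begin{equation}
\label{eq-twosided}
\frac14\,\frac{C}{g}\;\leq\;\rho_*(\kappa)\,-\,\sqrt{\frac{C}{2\kappa}}\;\leq\;7\,\frac{C}{g}
\qquad\mbox{for all }\;\kappa<\frac{2g^2}{C}\;.
\end{equation}
The threshold for $\kappa$ matches a numerical observation of Verhoeven \cite{Ver}. For the spin $j$ representation of ${\rm SU}(2)$, where $g=1$ and $C=2(j+1)$, he found the index to be reproduced up to $\kappa=1/(j+1)$, independently of the truncation.

\vspace{.2cm}

More can be said if the Hamiltonian is {\it flat}, that is $H=g(\one-2P)$. Then the critical radius $\rho_*^{\rm fl}$ is given, with $k=\kappa C/g^2$, by
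\begin{equation}
\label{eq-flatradius}
\frac{\kappa}{g}\,\rho_*^{\rm fl}(\kappa)\;=\;
\begin{cases}
\sqrt{k/2}\;, & 0<k\leq\frac29\;,\\
3-2\sqrt{2-k}\;, & \frac29\leq k\leq1\;,\\
k\;, & 1\leq k\leq\sqrt2\;.
\end{cases}
\end{equation}
In particular, the formulas hold for $\kappa=g/\rho$ as soon as $\rho>C/g$, and no $\kappa$ guarantees them for $\rho<C/g$. Two points are left open: the exact value of the middle term in \eqref{eq-twosided}, and the exact value of $\rho_*^{\rm fl}$ for $\sqrt2<k<2$. In that range it is shown that $k\leq\kappa\rho_*^{\rm fl}/g\leq1+\sqrt2$.

\subsection{Application to the Kitaev chain}

On $\ell^2(\ZM)\otimes\CM^2$, let $H=\imath\binom{\;\;0\;\;\;\;\;V-\mu}{\mu-V^*\;\;\;0\;\;}$ with the shift $V$ and a real $\mu\neq\pm1$. Let $D_0$ be the position operator minus $\frac12$. Then $C=1$, $g=\big||\mu|-1\big|$ and $\|H\|=1+|\mu|$. Hence \eqref{eq-det} holds for $\kappa=g^2$ and $\rho\geq3.4/g$, which is a fixed multiple of the decay length of the edge mode near the phase transition. For $\mu=0.9$ the radius $\rho=34$ suffices, whereas \eqref{eq-old} asks for $\rho>4560$.

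\subsection{Structure of the article}

Section~\ref{sec-review} reviews the pairings and their localizers in a form which covers all cases at once. Section~\ref{sec-comm} collects some anticommutator identities. Section~\ref{sec-inv} contains the new estimates and proves that the finite volume localizer is invertible. Section~\ref{sec-index} identifies its signature and its Pfaffian with the index. Section~\ref{sec-opt} constructs the counterexamples.

\section{Review of index pairings and localizers}
\label{sec-review}

Let $\Hh$ be a separable complex Hilbert space. The spectral localizer is the operator $L_\kappa=\kappa D+M$ on $\Hh\oplus\Hh$, where in the odd and the even case respectively
\begin{align}
D&=\begin{pmatrix}D_0&0\\0&-D_0\end{pmatrix},
&M&=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},
&T&=EUE+\one-E\;,
\label{eq-odd}\\
D&=\begin{pmatrix}0&D_0^*\\D_0&0\end{pmatrix},
&M&=\begin{pmatrix}-H&0\\0&H\end{pmatrix},
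&T&=PFP+\one-P\;.
\label{eq-even}
\end{align}
Here $E=\chi(D_0\geq0)$, $U=A|A|^{-1}$, $P=\chi(H\leq0)$ and $F=D_0|D_0|^{-1}$. The operator $T$ represents the index pairing. The following is assumed throughout, with constants $g,C>0$.

\vspace{.2cm}

\noindent{\bf Hypothesis.} {\it $D$ is self-adjoint and invertible with compact resolvent. $M$ is self-adjoint with $M^2\geq g^2$, and the span $\Ee$ of the eigenvectors of $D$ is a core for $M$. There is a bounded operator $K=K^*$ with $\|K\|\leq C$ and}
\begin{equation}
\label{eq-K}
\langle Du,Mv\rangle+\langle Mu,Dv\rangle\;=\;\langle u,Kv\rangle\;,\qquad u,v\in\Ee\;.
\end{equation}

Thus $K=\{D,M\}$ is the anticommutator. For bounded $A$ or $H$ this is the usual assumption, and $\|K\|$ equals $\|[D_0,A]\|$ or $\|[D_0,H]\|$. In contrast to \cite{DS}, $D_0$ need not be normal in \eqref{eq-even}. Let $\Pi=\chi(|D|\leq\rho)$, and let $L_{\kappa,\rho}$ and $D_\rho$ be the compressions of $L_\kappa$ and $D$ to the finite-dimensional space $\Ran(\Pi)$. In both cases $\Sig(D_\rho)=0$. The pairing is called {\it flat} if $M^2=g^2$, that is $A=gU$ or $H=g(\one-2P)$.

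\vspace{.2cm}

Real index pairings \cite{GS,DS} are labeled by $j,d\in\{0,\ldots,7\}$. They involve a complex conjugation $\Cc$, with $\overline{B}=\Cc B\Cc$, and commuting real unitaries $S$ and $\Sigma$. The first commutes with $D_0$, the second with $H$ or $A$. One has $S^2=-\one$ for $j\in\{3,4,5,6\}$ and $\Sigma^2=-\one$ for $d\in\{3,4,5,6\}$, and otherwise the squares equal $\one$. The relations are
$$
\begin{array}{c|cccc}
j\mbox{ or }d\mbox{ modulo }4&0&1&2&3\\\hline
\mbox{relation for }j& S^*\overline{H}S=H& S^*\overline{A}S=A& S^*\overline{H}S=-H& S^*\overline{A}S=A^*\rule{0pt}{14pt}\\
\mbox{relation for }d&\Sigma^*\overline{D_0}\Sigma=D_0&\Sigma^*\overline{D_0}\Sigma=D_0&\Sigma^*\overline{D_0}\Sigma=D_0^*&\Sigma^*\overline{D_0}\Sigma=-D_0
\end{array}
$$
with $D_0=D_0^*$ for odd $d$. If $j$ and $d$ are both odd one uses \eqref{eq-odd}, and if both are even one uses \eqref{eq-even}. For even $j$ and odd $d$, either form can be used, with $A=H$. For odd $j$ and even $d$, one uses \eqref{eq-odd} with $\binom{\,0\;\;\;D_0}{D_0^*\;\;\,0\,}$ and $A\oplus A$ in place of $D_0$ and $A$.

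\vspace{.2cm}

The pairing is $\ZM_2$-valued if $j-d$ equals $1$ or $2$ modulo $8$, and is then given by $\Ind_2(T)=(-1)^{\dim\Ker(T)}$. For each of these $16$ cases, Section~5 of \cite{DS} lists a real unitary $Q$ with
\begin{equation}
\label{eq-Q}
Q^2\;=\;\one\;,\qquad Q^*\overline{D}Q\;=\;-D\;,\qquad Q^*\overline{M}Q\;=\;-M\;.
\end{equation}
This is the only fact from \cite{DS} that the proofs use. It says that the antiunitary involution $\Tt=Q\Cc$ anticommutes with $D$ and $M$. Hence $\imath L_{\kappa,\rho}$ and $\imath D_\rho$ restrict to skew-adjoint operators on the real space of $\Tt$-invariant vectors in $\Ran(\Pi)$. Their matrices in a common orthonormal basis are the skew localizer $\widehat{L}_{\kappa,\rho}$ and $\widehat{D}_\rho$. The product of their Pfaffians does not depend on the basis. If $j+d$ is odd, both matrices are off-diagonal in a suitable basis and the Pfaffians reduce to determinants, as in \eqref{eq-det}.

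\section{Anticommutator identities}
\label{sec-comm}

The first lemma is the anticommuting version of the Fourier bound for derivations \cite[Theorem~3.2.32]{BR}, combined with the Carlson--Beurling inequality.

\begin{lemma}
\label{lem-f}
Let $f:\RM\to\RM$ be bounded with $f'(x)=\int e^{\imath tx}\mu(dt)$ for a finite complex measure $\mu$. Then $f(D)$ preserves $\Dom(M)$, and there $Mf(D)-f(-D)M=B_f$ with
\begin{equation}
\label{eq-Bf}
B_f\;=\;\int_0^1d\tau\int\mu(dt)\;e^{-\imath t(1-\tau)D}\,K\,e^{\imath t\tau D}\;.
\end{equation}
If $f'$ is in the Sobolev space $H^1(\RM)$, such a $\mu$ exists and $\|\mu\|^2\leq\|f'\|_2\,\|f''\|_2$.
\end{lemma}

\noindent{\bf Proof.} Let $Dv=xv$ and $Du=yu$. Then $\langle u,Kv\rangle=(x+y)\langle u,Mv\rangle$, and
$$
\langle u,B_fv\rangle\;=\;\int_0^1f'(\tau x-(1-\tau)y)\,d\tau\;\langle u,Kv\rangle\;=\;(f(x)-f(-y))\,\langle u,Mv\rangle\;.
$$
This proves the identity on $\Ee$, and it extends to $\Dom(M)$ because $\Ee$ is a core. For $\mu=m(t)dt$, the Cauchy--Schwarz inequality gives $\|m\|_1^2\leq\frac{\pi}{a}\int(a^2+t^2)|m(t)|^2dt$ for all $a>0$. Optimizing over $a$ and using Plancherel's theorem yields the last claim.
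\hfill$\Box$

\vspace{.2cm}

Two choices of $f$ will be needed. The first is the odd function
\begin{equation}
\label{eq-h}
h(x)\;=\;
\begin{cases}
2x\rho^{-2}-x^3\rho^{-4}\;,&|x|\leq\rho\;,\\
1/x\;,&|x|\geq\rho\;,
\end{cases}
\qquad
\|h\|_\infty\leq\frac{1.1}{\rho}\;,\qquad\|B_h\|\leq\frac{3.25\,C}{\rho^2}\;.
\end{equation}
Indeed, for $\rho=1$ one has $\|h\|_\infty=\frac43\sqrt{2/3}$, $\|h'\|_2^2=\frac{64}{15}$ and $\|h''\|_2^2=\frac{128}{5}$. The second is, for $0<\lambda\leq\rho$, the even function $f_\lambda$ which equals $1$ for $|x|\leq\rho-\lambda$, vanishes for $|x|\geq\rho$, and equals $\sin^2\big(\frac{\pi}{2\lambda}(\rho-|x|)\big)$ in between. Here $\|f_\lambda'\|_2\|f_\lambda''\|_2=\pi^3/(4\lambda^2)$, so that
\begin{equation}
\label{eq-flambda}
\|B_{f_\lambda}\|\;\leq\;\frac{2.8\,C}{\lambda}\;.
\end{equation}

\begin{lemma}
\label{lem-res}
Let $R_\lambda=(M+\imath\lambda)^{-1}$ for $\lambda\in\RM$. For all $u,v\in\Dom(D)$,
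\begin{equation}
\label{eq-res}
\langle Du,R_\lambda v\rangle+\langle R_\lambda u,Dv\rangle\;=\;\langle R_\lambda u,KR_\lambda v\rangle\;.
\end{equation}
Moreover, $J=\sgn(M)$ preserves $\Dom(D)$ and $\|\{D,J\}\|\leq C/g$.
\end{lemma}

\noindent{\bf Proof.} By Lemma~\ref{lem-f}, $D_n=n\sin(D/n)$ preserves $\Dom(M)$, and $K_n=\{D_n,M\}$ converges strongly to $K$. Writing $u=(M+\imath\lambda)R_\lambda u$ and $v=(M+\imath\lambda)R_\lambda v$, one obtains \eqref{eq-res} for $D_n$ and $K_n$, because the two terms with $\imath\lambda$ cancel. Now let $n\to\infty$. Next, $J=\frac1\pi\int R_\lambda\,d\lambda$ as a strong principal value. Integrating \eqref{eq-res} therefore shows that $J$ preserves $\Dom(D)$ and that $\{D,J\}=\frac1\pi\int R_\lambda^*KR_\lambda\,d\lambda$. Since $\frac1\pi\int R_\lambda^*R_\lambda\,d\lambda=|M|^{-1}$, the bound follows.
\hfill$\Box$

\vspace{.2cm}

The same integral representation gives two standard formulas. Let $X$ be self-adjoint and invertible, and let $Y$ be bounded and self-adjoint. Then
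\begin{align}
\{\sgn(X),Y\}&\;=\;\frac1\pi\int(X-\imath\lambda)^{-1}\,\{X,Y\}\,(X+\imath\lambda)^{-1}\,d\lambda\;,
\label{eq-sgn1}\\
\sgn(X)-\sgn(X+Y)&\;=\;\frac1\pi\int(X+Y+\imath\lambda)^{-1}\,Y\,(X+\imath\lambda)^{-1}\,d\lambda\;.
\label{eq-sgn2}
\end{align}
The first holds if $Y$ preserves $\Dom(X)$ and $\{X,Y\}$ is bounded, the second if $X+Y$ is invertible.

\section{Invertibility of the finite volume localizer}
\label{sec-inv}

The criteria are stated in terms of two lengths and three dimensionless numbers:
\begin{equation}
\label{eq-params}
r=\sqrt{\frac{C}{2\kappa}}\;,\qquad
\xi=\frac{C}{g}\;,\qquad
k=\frac{\kappa C}{g^2}\;,\qquad
s=\frac{\kappa\rho}{g}\;,\qquad
\theta=\sqrt{\frac{k}{2}}\;.
\end{equation}
Note that $\xi=2\theta r$, $s=\theta\rho/r$ and $k/s=\xi/\rho$. The bound $\kappa<2g^2/C$ is equivalent to $\theta<1$.

\subsection{General pairings}

\begin{proposi}
\label{prop-gen}
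Let $\theta<1$. Then $L_{\kappa,\rho}$ is invertible if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $\rho\geq14\,r$,
\item $(1-\theta)\rho^2>(2+6.5\,\theta)\,r^2$,
\item $(1-\theta)(\rho-r)>5.6\,\xi$.
\end{enumerate}
One of them holds whenever $\rho\geq r+7\xi$. For $\kappa=g^2/C$, {\rm (ii)} holds whenever $\rho\geq3.4\,\xi$.
\end{proposi}

\noindent{\bf Proof.} Replacing $D$ by $D/r$ and $M$ by $M/(\kappa r)$, one may assume that $\kappa=r=1$ and $C=2$. Then $G=M^{-1}$ satisfies $\|G\|\leq\theta$. Suppose that $\psi\in\Ran(\Pi)$ is a unit vector in the kernel of $L_{\kappa,\rho}$. Set
\begin{equation}
\label{eq-phi}
\phi\;=\;D\psi+M\psi\;,\qquad w\;=\;D^{-1}\phi\;.
\end{equation}
Then $\Pi\phi=\Pi w=0$, so that $w=h(D)\phi$ with $h$ from \eqref{eq-h}. As $D\psi\perp\phi$, \eqref{eq-K} gives
\begin{equation}
\label{eq-Dpsi}
\langle\psi,K\psi\rangle\;=\;-2\,\|D\psi\|^2\;,\qquad\mbox{hence}\quad\|D\psi\|\leq1\;.
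\end{equation}
Furthermore, Lemma~\ref{lem-f} shows that on $\Dom(M)$
\begin{equation}
\label{eq-GhM}
G\,h(D)\,M\;=\;GB_h-h(D)\;,\qquad\|B_h\|\;\leq\;6.5\,\rho^{-2}\;.
\end{equation}
It will be shown that each of the three conditions leads to a contradiction.

\vspace{.2cm}

(i) Introduce the vectors
$$
z\;=\;G\phi\;=\;\psi+GD\psi\;,\qquad v\;=\;G\psi+D\psi\;,\qquad\zeta\;=\;Gw\;,
$$
and the numbers $a=\re\langle\psi,z\rangle$ and $a'=\re\langle z,w\rangle$. One has $a=1+\re\langle G\psi,D\psi\rangle\geq1-\theta>0$. The operator $N=K+2$ satisfies $0\leq N\leq4$. Using \eqref{eq-Dpsi}, and \eqref{eq-res} with $\lambda=0$ in the last line,
\begin{align*}
\|z\|^2&\;=\;1+2(a-1)+\|GD\psi\|^2\;\leq\;2a\;,\\
\|v\|^2&\;=\;\|G\psi\|^2+2(a-1)+\|D\psi\|^2\;\leq\;2a\;,\\
\langle G\psi,NG\psi\rangle&\;=\;2(a-1)+2\|G\psi\|^2\;\leq\;2a\;.
\end{align*}
In particular, $\|NG\psi-2v\|\leq4\sqrt{2a}$. Since $\zeta=Gh(D)Mz$, \eqref{eq-h} and \eqref{eq-GhM} give
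$$
\|\zeta\|\;\leq\;\varepsilon\sqrt{2a}\;,\qquad\varepsilon\;=\;1.1\,\rho^{-1}+6.5\,\rho^{-2}\;<\;0.112\;.
$$
Next, $w\perp\psi$ implies $\re\langle D\psi,\zeta\rangle=\re\langle z-\psi,w\rangle=a'$. Applying \eqref{eq-res} with $\lambda=0$ to the pairs $(w,w)$ and $(\psi,w)$ therefore yields
$$
\langle\zeta,K\zeta\rangle\;=\;2a'\;,\qquad\re\langle KG\psi,\zeta\rangle\;=\;a'+a\;.
$$
The first identity shows that $a'\leq\|\zeta\|^2$. Inserting $KG\psi=NG\psi-2v+2D\psi$ into the second leads to
$$
a\;=\;a'+\re\langle NG\psi-2v,\zeta\rangle\;\leq\;2a\,(\varepsilon^2+4\varepsilon)\;<\;a\;,
$$
a contradiction.

\vspace{.2cm}

(ii) The vector $y=\psi-w$ satisfies $Dy=-M\psi$. Hence by \eqref{eq-res}
$$
\langle Gy,KGy\rangle\;=\;2\,\re\langle Dy,Gy\rangle\;=\;-2\,\re\langle\psi,y\rangle\;=\;-2\;,
$$
which implies $\|Gy\|\geq1$. On the other hand, $w=h(D)D\psi+h(D)M\psi$ and \eqref{eq-GhM} give
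$$
Gy\;=\;G\big(\one-Dh(D)\big)\psi\,+\,h(D)\psi\,-\,GB_h\psi\;.
$$
On $[-\rho,\rho]$ one has $1-xh(x)=(1-x^2\rho^{-2})^2\in[0,1]$ and $|h(x)|\leq2|x|\rho^{-2}$. With \eqref{eq-Dpsi} it follows that $1\leq\theta+(2+6.5\,\theta)\rho^{-2}$, contradicting (ii).

\vspace{.2cm}

(iii) For $0<\lambda\leq\rho$, let $u=f_\lambda(D)\psi$. Since $f_\lambda(D)\phi=0$, one has $Mu=-Du+B_{f_\lambda}\psi$. The function $x^2$ increases with $|x|$ while $f_\lambda^2$ decreases. Chebyshev's integral inequality for the spectral measure of $\psi$ thus gives $\|Du\|\leq\|D\psi\|\,\|u\|\leq\|u\|$. With \eqref{eq-flambda}, this shows $(\theta^{-1}-1)\|u\|\leq5.6/\lambda$. Therefore
$$
\big\|\chi(|D|\leq\rho-\lambda)\psi\big\|\;\leq\;\min\{1,\ell/\lambda\}\;,\qquad\ell\;=\;\frac{5.6\,\theta}{1-\theta}\;.
$$
Integrating the square over $\lambda$,
$$
\rho-1\;\leq\;\langle\psi,(\rho-|D|)\psi\rangle\;=\;\int_0^\rho\big\|\chi(|D|\leq\rho-\lambda)\psi\big\|^2\,d\lambda\;\leq\;2\ell\;.
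$$
As $\xi=2\theta$, this contradicts (iii).

\vspace{.2cm}

Finally let $\rho\geq r+7\xi=1+14\,\theta$. If $\theta<\frac15$, then (iii) holds, and if $\theta\geq\frac{13}{14}$, then (i) holds. The function $(1-\theta)(1+14\theta)^2$ is log-concave and exceeds $11$ at $\theta=\frac15$ and at $\theta=\frac{13}{14}$. It therefore exceeds $11$ in between, and (ii) holds there. For $\kappa=g^2/C$ one has $\theta=2^{-1/2}$ and $\xi^2=2r^2$, so that (ii) follows from $\rho^2\geq11.3\,\xi^2$.
\hfill$\Box$

\vspace{.2cm}

Under \eqref{eq-old}, the earlier works also show that the localizer has a gap $g/2$. This bound does not depend on $\|H\|$ either. As in \cite{CS}, it only needs local information.

\begin{proposi}
\label{prop-gap}
If $2g/\rho\leq\kappa\leq g^2/(5C)$, then $(L_{\kappa,\rho})^2\geq g^2/4$. For this statement, the bounds $\|Mv\|\geq g\|v\|$ and $\|Kv\|\leq C\|v\|$ are only needed for $v\in\Ran(\Pi)$.
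\end{proposi}

\noindent{\bf Proof.} Rescale so that $\kappa=g=1$. Then $\rho\geq2$ and $C\leq\frac15$. Let $\psi\in\Ran(\Pi)$ be a unit vector and $\delta=\|D\psi\|$. The function $f=f_\rho$ satisfies $f(x)\geq1-0.62\,x^2$. By \eqref{eq-Bf}, the bound $\|B_f\psi\|\leq2.8\,C/\rho\leq0.28$ only involves $K$ on $\Ran(\Pi)$. Hence
$$
\|\Pi M\psi\|\;\geq\;\|f(D)M\psi\|\;\geq\;\|f(D)\psi\|-0.28\;\geq\;0.72-0.62\,\delta^2\;.
$$
This implies $\|\Pi M\psi\|^2\geq0.5-\delta^2$, and so $\|L_{\kappa,\rho}\psi\|^2=\delta^2+\|\Pi M\psi\|^2+\langle\psi,K\psi\rangle\geq0.3$.
\hfill$\Box$

\subsection{Flat pairings}

Let $\varphi_s(x)=4x^2+(1-x)(s+x/s)^2$ and define
$$
\Theta(s)\;=\;\min_{0\leq x\leq s}\big(s+x(x+s-1)\big)\quad\mbox{for }s\leq1\;,
\qquad
\Theta(s)\;=\;\min_{0\leq x\leq1}\sqrt{\varphi_s(x)}\quad\mbox{for }s\geq1\;.
$$
Then $\Theta(s)\leq\min\{s,2\}$, and
\begin{equation}
\label{eq-Theta}
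\Theta(s)\;=\;
\begin{cases}
2s^2\;,&s\leq\frac13\;,\\
s-\frac14(1-s)^2\;,&\frac13\leq s\leq1\;,\\
s\;,&1\leq s\leq\sqrt2\;,\\
2\;,&s\geq1+\sqrt2\;.
\end{cases}
\end{equation}
The third line follows from $\varphi_s(x)-s^2=(2-s^2)x+2x^2+x^2(1-x)s^{-2}$. For the fourth, write $\varphi_s(x)-4=(1-x)\big((s+x/s)^2-4-4x\big)$. The last factor decreases in $x$ and equals $(s+1/s)^2-8\geq0$ at $x=1$. The quotient $\Theta(s)/s$ increases on $(0,1]$. It does not increase on $[1,\infty)$, because $\varphi_s(x)/s^2$ does not.

\begin{proposi}
\label{prop-flat}
For a flat pairing, $L_{\kappa,\rho}$ is invertible if $k<\Theta(s)$ or if $k<2s^2/(1+s^2)$.
\end{proposi}

\noindent{\bf Proof.} Rescale so that $\kappa=g=1$. Then $M^2=\one$, $C=k$ and $\rho=s$, and \eqref{eq-K} extends to $\Dom(D)$. Let $\psi$ be a unit vector in the kernel, and define $\phi$ and $w$ by \eqref{eq-phi}. Set $\delta=\|D\psi\|\leq s$ and $b=\|\phi\|$. Then $\delta^2+b^2=1$ and $\langle\psi,K\psi\rangle=-2\delta^2$. If $b=0$, then $k\geq2$ and both conditions fail. So let $b>0$.

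\vspace{.2cm}

One has $w\perp\psi$ and $\|w\|\leq b/s$. The vector $MD\psi$ has norm $\delta$ and $\langle\psi,MD\psi\rangle=-\delta^2$, so its component orthogonal to $\psi$ has norm $\delta b$. Hence $\re\langle w,MD\psi\rangle=b^2t/s$ for some $t\in[-\delta,\delta]$. Using $Dw=\phi$ and $M\phi=MD\psi+\psi$,
$$
\re\langle w,K\psi\rangle\;=\;b^2+b^2t/s\;,\qquad\langle w,Kw\rangle\;=\;2b^2t/s\;.
$$
For real $\lambda$, the vector $\psi+\lambda sb^{-1}w$ has squared norm at most $1+\lambda^2$. Testing $K$ on it gives
\begin{equation}
\label{eq-2x2}
\big|-2\delta^2+2\lambda\,b(s+t)+2\lambda^2st\,\big|\;\leq\;k\,(1+\lambda^2)\;.
\end{equation}
The choice $\lambda=-b/s$ eliminates $t$ and yields
\begin{equation}
\label{eq-harm}
k\,(s^2+1-\delta^2)\;\geq\;2s^2\;.
\end{equation}
Thus $k\geq2s^2/(1+s^2)$, and it remains to show $k\geq\Theta(s)$.

\vspace{.2cm}

First let $s\leq1$. If $\delta>1-s$, then \eqref{eq-harm} gives $k\geq s\geq\Theta(s)$. If $\delta\leq1-s$, take $\lambda=-(1+\delta)/b$, for which $1+\lambda^2=2/(1-\delta)$. Then \eqref{eq-2x2} and $t\geq-\delta$ give
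$$
k\;\geq\;\delta^2(1-\delta)+(1-\delta^2)s+t\,(1+\delta)(1-\delta-s)\;\geq\;s+\delta(\delta+s-1)\;\geq\;\Theta(s)\;.
$$

Now let $s\geq1$ and put $x=\delta^2$. As $\Theta(s)\leq s$, one may assume $k<s$. Then $k+x\leq s^2$, for otherwise \eqref{eq-harm} would give $2s^2<k(k+1)<2s^2$. The validity of \eqref{eq-2x2} for all $\lambda$ implies $k\geq2x$ and
$$
(k+2x)(k-2st)\;\geq\;b^2(s+t)^2\;,\qquad(k-2x)(k+2st)\;\geq\;b^2(s+t)^2\;.
$$
If $t\geq x/s$, the first inequality gives $k^2-4x^2\geq b^2(s+x/s)^2$. If $t<x/s$, note that $s+t>0$, so that $k+2st>0$ by the second inequality. The derivative of $\tau\mapsto(s+\tau)^2/(k+2s\tau)$ has the sign of $k+s\tau-s^2$, which is non-positive on $[t,x/s]$. Therefore the second inequality also holds with $x/s$ in place of $t$, which is the same bound. In both cases $k^2\geq\varphi_s(x)\geq\Theta(s)^2$.
\hfill$\Box$

\section{Index formulas on the full parameter range}
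\label{sec-index}

\begin{theo}
\label{theo-main}
Let $\kappa<2g^2/C$ and suppose that one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $\rho\geq\sqrt{C/(2\kappa)}+7\,C/g$, or more generally one of {\rm (i)--(iii)} in {\rm Proposition~\ref{prop-gen}},
\item the pairing is flat and $\kappa C/g^2<\Theta(\kappa\rho/g)$.
\end{enumerate}
Then $T$ is Fredholm, $L_{\kappa,\rho}$ is invertible and $\Ind(T)=\frac12\,\Sig(L_{\kappa,\rho})$. If \eqref{eq-Q} holds, and thus for each of the $16$ real index pairings with values in $\ZM_2$, then
$$
\Ind_2(T)\;=\;\sgn\big(\Pf(\widehat{L}_{\kappa,\rho})\big)\,\sgn\big(\Pf(\widehat{D}_\rho)\big)\;.
$$
\end{theo}

The proof follows the spectral flow strategy of \cite{LS3,DS}, but the decoupling of the finite volume is done differently. The following facts are used. The spectral flow $\SF$ of \cite{Ph} is defined for norm-continuous paths $X_\tau$ of bounded self-adjoint Fredholm operators with invertible endpoints. It is invariant under homotopies within this class, additive under concatenation and direct sums, and zero on paths of invertibles. In finite dimension it equals $\frac12(\Sig(X_1)-\Sig(X_0))$. If all $X_\tau$ anticommute with $\Tt$, then $\imath X_\tau$ is a real skew-adjoint path and has a $\ZM_2$-valued spectral flow $\SF_2$ \cite{CPS}. It has the same properties, written multiplicatively, and in finite dimension it equals $\sgn(\Pf(\imath X_0))\,\sgn(\Pf(\imath X_1))$. The flows along a straight line are denoted by $\SF(X_0,X_1)$ and $\SF_2(X_0,X_1)$.

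\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-main}. If \eqref{eq-Q} holds, all deformations below anticommute with $\Tt$. The signature and the sign of the Pfaffian are constant along paths of invertible matrices.

\vspace{.2cm}

{\it Step 1: flattening.} Let $J=\sgn(M)$. By Lemma~\ref{lem-res}, each $M_\tau=(1-\tau)M+\tau gJ$ with $\tau\in[0,1]$ satisfies the Hypothesis with the same $g$ and $C$. It also defines the same $T$. In case (a), Proposition~\ref{prop-gen} shows that the finite volume localizer is invertible along this path. Hence one may assume $M=gJ$.

\vspace{.2cm}

{\it Step 2: reduction to $\kappa=g/\rho$.} One of the two conditions of Proposition~\ref{prop-flat} holds. This is clear in case (b). The second condition is equivalent to $\theta^2+r^2/\rho^2<1$. It follows from (ii), and also from (iii), which implies $r/\rho<1-\theta$. It follows from (i) if $\theta\leq\frac12$. If (i) holds and $\theta>\frac12$, then $s\geq7$ and $k<2=\Theta(s)$.

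The two conditions can be written as $\xi/\rho<\Theta(s)/s$ and $\xi/\rho<2s/(1+s^2)$. Both right-hand sides are monotone on either side of $s=1$, where they take their maximal value $1$. Thus $\rho>\xi$, and $\kappa$ can be moved to $g/\rho$ at fixed $\rho$ with $L_{\kappa,\rho}$ staying invertible. After rescaling,
$$
\kappa\;=\;\rho\;=\;g\;=\;1\;,\qquad M\;=\;J\;,\qquad\|K\|\;<\;1\;.
$$

{\it Step 3: decoupling.} For $t\in[0,1]$, set $W_t=\Pi+t(\one-\Pi)$ and $X_t=D+W_tJW_t$. These operators have compact resolvent. The endpoint $X_0=L_{\kappa,\rho}\oplus D|_{\Ker(\Pi)}$ is invertible. Suppose that $t>0$ and $X_tu=0$ with $u\neq0$. Then $\psi=W_tu$ and $y=W_t^{-1}u$ satisfy $Dy=-J\psi$ and $\Pi y=\Pi\psi$. As $|D|\geq1$ on $\Ker(\Pi)$,
$$
\langle y,Ky\rangle\;=\;-2\,\langle\psi,y\rangle\;\leq\;-2\,\|\psi\|^2\;,
\qquad
\|y\|^2\;\leq\;\|\Pi\psi\|^2+\|Dy\|^2\;\leq\;2\,\|\psi\|^2\;.
$$
This contradicts $\|K\|<1$. Hence all $X_t$ are invertible.

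\vspace{.2cm}

{\it Step 4: the flows.} Set $\Phi=\sgn(D)$ and $\Phi_t=\sgn(X_t)$. By \eqref{eq-sgn2}, $t\mapsto\Phi_t$ is norm-continuous and $\Phi_t-\Phi$ is compact. By \eqref{eq-sgn1}, $\{\Phi,J\}$ is compact. This means that $[E,U]$ or $[P,F]$ is compact, so that $T$ is Fredholm. For any self-adjoint unitary $\Psi$,
\begin{equation}
\label{eq-square}
\big((1-\tau)\Psi+\tau J\big)^2\;=\;(1-2\tau)^2+\tau(1-\tau)(\Psi+J)^2\;,\qquad(\Psi+J)^2\;=\;2+\{\Psi,J\}\;.
\end{equation}
Consequently all convex combinations of $\Phi$, $J$ and the $\Phi_t$ are Fredholm. Since $\{X_1,J\}=K+2\geq0$, \eqref{eq-sgn1} gives $\{\Phi_1,J\}\geq0$. By \eqref{eq-square}, the straight line from $\Phi_1$ to $J$ then consists of invertibles. Homotopy invariance now implies that both flows from $\Phi_0$ to $J$ are trivial, and hence that the flows from $\Phi$ to $J$ equal those from $\Phi$ to $\Phi_0$. As $\Phi$ and $\Phi_0$ agree on $\Ker(\Pi)$,
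\begin{equation}
\label{eq-flows}
\SF(\Phi,J)\;=\;\tfrac12\,\Sig(L_{\kappa,\rho})\;,\qquad
\SF_2(\Phi,J)\;=\;\sgn\big(\Pf(\widehat{L}_{\kappa,\rho})\big)\,\sgn\big(\Pf(\widehat{D}_\rho)\big)\;.
\end{equation}

{\it Step 5: identification with the index.} This is the usual computation for a Fredholm pair, compare \cite{CPS,BSW}. The finite-dimensional space $\Ker(\Phi+J)$ is invariant under $\Phi$ and $J$. It equals $\Nn_+\oplus\Nn_-$, where $\Nn_\pm=\Ker(J\mp\one)\cap\Ker(\Phi\pm\one)$. By \eqref{eq-square}, the straight line from $\Phi$ to $J$ is invertible on the orthogonal complement. On $\Nn_\pm$ it equals $\pm(2\tau-1)$. Therefore
$$
\SF(\Phi,J)\;=\;\dim\Nn_+-\dim\Nn_-\;,\qquad\SF_2(\Phi,J)\;=\;(-1)^{\dim\Nn_+}\;.
$$
For the second formula, note that $\Tt$ exchanges $\Nn_+$ and $\Nn_-$, and that the Pfaffian in dimension $2n$ is homogeneous of degree $n$. Writing out the definitions, one finds in the odd and the even case respectively
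\begin{align*}
\Nn_+&=\{(Uv,v):v\in\Ker(T)\}\;,&\Nn_-&=\{(v,-U^*v):v\in\Ker(T^*)\}\;,\\
\Nn_+&=\{(v,-Fv):v\in\Ker(T)\}\;,&\Nn_-&=\{(F^*v,v):v\in\Ker(T^*)\}\;.
\end{align*}
Thus the two flows in \eqref{eq-flows} are $\Ind(T)$ and $\Ind_2(T)$.
\hfill$\Box$

\section{Optimality of the bounds}
\label{sec-opt}

\begin{theo}
\label{theo-opt}
Fix $g,C>0$ and a symmetry class, complex or real. In each of the following situations there is a pairing in this class, with bounded $M$ and satisfying the Hypothesis, for which $L_{\kappa,\rho}$ is singular:
\begin{enumerate}[{\rm (i)}]
\item $\kappa\geq2g^2/C$ and $\rho\geq g/\kappa$,
\item $\rho<C/g$, or $s\leq\sqrt2$ and $k>\Theta(s)$,
\item $\kappa<2g^2/C$ and $\rho=\sqrt{C/(2\kappa)}+\frac14\,C/g$.
\end{enumerate}
In {\rm (i)} and {\rm (ii)} the pairing can be chosen flat.
\end{theo}

\noindent{\bf Proof.} Rescale so that $\kappa=g=1$, $C=k$ and $\rho=s$. It is sufficient to find real symmetric matrices $D'$ and $M'$ with $D'$ invertible, $(M')^2\geq1$ and $\|\{D',M'\}\|\leq k$, such that the compression of $D'+M'$ to the range of $\chi(|D'|\leq s)$ is singular.

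To see this, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Add the direct summands $n\sigma_3$ to $D'$ and $\sigma_1$ to $M'$ for all $n\in\NM$, so that the space becomes infinite-dimensional. Then set
$$
D_0\;=\;D'\otimes\sigma_3\otimes\nu\otimes\one\;,\qquad H\;=\;A\;=\;M'\otimes\sigma_1\otimes\one\otimes\nu'\;.
$$
Here $\nu=\sigma_2$ if $d\in\{3,7\}$ and $\nu'=\sigma_2$ if $j\in\{2,6\}$, and otherwise they are the $2\times2$ identity. Let $\Sigma$ act on the third factor and $S$ on the fourth, as $\one$ or $\imath\sigma_2$ according to their squares. Then all relations of Section~\ref{sec-review} hold and $\|[D_0,H]\|=\|\{D',M'\}\|$. In every case $D=D'\otimes\alpha$ and $M=M'\otimes\beta$, with commuting self-adjoint unitaries $\alpha$ and $\beta$ whose product is traceless. On the kernel of $\alpha\beta-\one$, the localizer is a direct sum of copies of $\pm(D'+M')$. Hence $L_{\kappa,\rho}$ is singular.

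\vspace{.2cm}

(i) Take the $1\times1$ matrices $D'=1$ and $M'=-1$.

\vspace{.2cm}

(ii) For $0<x\leq\min\{s,1\}$ and $y>s$, take
$$
D'\;=\;\begin{pmatrix}x&0\\0&-y\end{pmatrix},\qquad
M'\;=\;\begin{pmatrix}-x&\sqrt{1-x^2}\\\sqrt{1-x^2}&x\end{pmatrix}.
$$
Then $(M')^2=\one$, and the compression is the $1\times1$ zero matrix. Moreover, $\{D',M'\}=-x(x+y)-(y-x)M'$ has norm $y+x(x+y-1)$. The infimum of this norm over $x$ and $y$ is $\Theta(s)$ for $s\leq1$ and $s$ for $s\geq1$. Under either assumption in (ii), it is smaller than $k$.

\vspace{.2cm}

(iii) Now $k=2r^2$ with $r<1$. With $\varepsilon>0$ small and $\Lambda$ large, let $D'=\diag(x_1,x_2,x_3,x_4)$, where
$$
x_1=s=r+\tfrac k4\;,\qquad x_2=r-\tfrac k4>0\;,\qquad x_3=-s-\varepsilon\;,\qquad x_4=-s-\Lambda^{-2}\;.
$$
Let $e_1,\ldots,e_4$ be the standard basis and $p_\pm=(e_1\pm e_2)/\sqrt2$. For $\tau\in[0,1]$ put
$$
K'\;=\;-\tau k\,p_+p_+^*+(1-\varepsilon)k\,(p_-e_3^*+e_3p_-^*)\;.
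$$
Define $M'_{mn}=K'_{mn}/(x_m+x_n)$ for $m,n\leq3$ and $M'_{14}=M'_{41}=\Lambda$, with all other entries zero. The compression of $D'+M'$ is its upper left $2\times2$ block, which only depends on $\tau$. For $\tau=0$ it is positive definite. For $\tau=1$, the strict convexity of $1/x$ shows that its expectation in $p_+$ is
$$
r-\frac k4\sum_{m,n=1}^2\frac{1}{x_m+x_n}\;<\;r-\frac{k}{2r}\;=\;0\;.
$$
Hence it is singular for some $\tau\in(0,1)$, which is now fixed. One has
$$
\|\{D',M'\}\|\;\leq\;k\max\{\tau,1-\varepsilon\}+\Lambda^{-1}\;,
$$
which is smaller than $k$ for large $\Lambda$. As $\Lambda\to\infty$, the inverse of the block of $M'$ belonging to $e_1,e_4$ tends to $0$. By the Schur complement formula, $\|(M')^{-1}\|$ therefore tends to the norm of the inverse of the block belonging to $e_2,e_3$. This block is
$$
\begin{pmatrix}-a&b\\b&0\end{pmatrix},\qquad
a\;=\;\frac{\tau k}{4x_2}\;<\;\frac{r}{2-r}\;<\;1\;,\qquad
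b\;=\;\frac{\sqrt2\,(1-\varepsilon)k}{k+2\varepsilon}\;.
$$
For small $\varepsilon$ one has $b^2>1+a$, so that both eigenvalues have modulus larger than $1$. Choosing first $\varepsilon$ and then $\Lambda$ gives $(M')^2\geq1$.
\hfill$\Box$

\vspace{.2cm}

Theorem~\ref{theo-main}(a) and Theorem~\ref{theo-opt}(iii) prove \eqref{eq-twosided}. Theorem~\ref{theo-main}(b) and Theorem~\ref{theo-opt}(i),(ii) show that $k=\Theta(s)$ is the exact boundary for flat pairings whenever $s\notin(\sqrt2,1+\sqrt2)$. The function $\Theta$ is non-decreasing, and inverting \eqref{eq-Theta} gives \eqref{eq-flatradius}.

\vspace{.2cm}

\noindent{\bf Remark:} For $s\in(\sqrt2,1+\sqrt2)$, the results above only place the critical value of $k$ between $\Theta(s)$ and $\min\{s,2\}$. The ratio of these two bounds is largest at $s=2$. Since $\varphi_2(x)\geq4-2x+2x^2\geq\frac72$, they differ by less than $7$ percent.
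\hfill$\diamond$

\begin{thebibliography}{99}

\bibitem{BSW} G.~Berkolaiko, J.~Shapiro, B.~C.~White, {\sl The Loring--Schulz-Baldes spectral localizer revisited}, arXiv:2512.21843.

\bibitem{BR} O.~Bratteli, D.~W.~Robinson, {\sl Operator Algebras and Quantum Statistical Mechanics 1}, 2nd edition (Springer, New York, 1987).

\bibitem{CPS} A.~L.~Carey, J.~Phillips, H.~Schulz-Baldes, {\sl Spectral flow for skew-adjoint Fredholm operators}, J. Spectr. Theory {\bf 9}, 137--170 (2019).

\bibitem{CS} A.~Cerjan, H.~Schulz-Baldes, {\sl Detecting local topology with the spectral localizer}, arXiv:2506.14174.

\bibitem{DS} N.~Doll, H.~Schulz-Baldes, {\sl Skew localizer and $\ZM_2$-flows for real index pairings}, Adv. Math. {\bf 392}, 108038 (2021), arXiv:2101.09226.

\bibitem{DSW} N.~Doll, H.~Schulz-Baldes, N.~Waterstraat, {\sl Spectral Flow} (De Gruyter, Berlin, 2023).

\bibitem{vdD} K.~van den Dungen, {\sl A KK-theoretic note on the spectral localiser}, arXiv:2602.20961.

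\bibitem{GS} J.~Grossmann, H.~Schulz-Baldes, {\sl Index pairings in presence of symmetries with applications to topological insulators}, Commun. Math. Phys. {\bf 343}, 477--513 (2016).

\bibitem{Kaa} J.~Kaad, {\sl Spectral localizers in KK-theory}, arXiv:2508.08668.

\bibitem{LM} Y.~Li, B.~Mesland, {\sl The odd spectral localiser via asymptotic morphisms and quasi-projections}, arXiv:2506.17143.

\bibitem{LS1} T.~A.~Loring, H.~Schulz-Baldes, {\sl Finite volume calculation of $K$-theory invariants}, New York J. Math. {\bf 23}, 1111--1140 (2017).

\bibitem{LS2} T.~A.~Loring, H.~Schulz-Baldes, {\sl The spectral localizer for even index pairings}, J. Noncommut. Geom. {\bf 14}, 1--23 (2020).

\bibitem{LS3} T.~A.~Loring, H.~Schulz-Baldes, {\sl Spectral flow argument localizing an odd index pairing}, Canad. Math. Bull. {\bf 62}, 373--381 (2019).

\bibitem{Ph} J.~Phillips, {\sl Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. {\bf 39}, 460--467 (1996).

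\bibitem{SB} H.~Schulz-Baldes, {\sl Spectral localizer for unbounded topological Hamiltonians}, arXiv:2610.34138.

\bibitem{Ver} M.~Verhoeven, {\sl Spectral truncations of ${\rm SU}(2)$ and the spectral localizer}, arXiv:2610.19791.

\end{thebibliography}

\end{document}
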